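\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.73,0.75}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the phase diagram of a dissipative mean-field model of cooperative behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the phase diagram of the noiseless limit of a mean-field model of Collet, Dai Pra and Formentin. It rests on two facts: cycles around a single equilibrium repel, and a half-return map is concave. One clause of the original theorem is false on an interval of parameters. We determine the dynamics on that interval and prove everything else as stated.
\end{abstract}

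\section{Introduction}

A large population of interacting units can oscillate although no unit does so in isolation. Dissipation in the interaction is one mechanism for this. It was studied for the Curie--Weiss model in \cite{DFR}, and by Collet, Dai Pra and Formentin \cite{CDF} for Dawson's model of cooperative behavior \cite{Daw}. The main theorem of \cite{CDF} (Theorem 5 in the arXiv version) describes the attractors of the noiseless macroscopic dynamics as the interaction strength $\theta$ varies.

The purpose of this paper is to prove that description by a short and self-contained argument. The statement needs one correction: \emph{its part (a) is false for $\theta$ just below the homoclinic value}, because the stable oscillation is born earlier, in a saddle-node of cycles. We prove parts (b), (c) and (d) in full, prove part (a) on the exact range where it holds, and describe the remaining range. The proof has three ingredients.
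\begin{itemize}
\item One displacement function, monotone in $\theta$, locates both global bifurcations.
\item Comparing the two sides of a cycle at equal width shows that every cycle around a single equilibrium repels.
\item The half-return map around all three equilibria is strictly concave when written in squared velocities. The number and stability of the remaining cycles are read off its graph.
\end{itemize}
We use no uniqueness criterion for limit cycles, no continuation of cycles in the parameter, no splitting of semistable cycles, no Abelian integrals and no Lyapunov coefficients.

The corrected diagram is not new. The dynamics is equivalent to a van der Pol--Duffing equation, whose diagram for small damping is classical; see \cite[Chapter 4]{Carr} and \cite[Section 7.3]{GH}. For arbitrary parameters it is due, as far as we know, to H.~Chen and X.~Chen \cite{CC}, in a thirty-page study which also classifies the portraits on the Poincar\'e disc; see \cite{CCJT} for a quintic analogue. We did not have the text of \cite{CC} at hand, and some of our estimates may have counterparts there.

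Several ideas are borrowed. Uniqueness of a cycle when the ratio of damping to restoring force is monotone is Zhang's theorem \cite{Zhang}. Hyperbolicity under that hypothesis is contained in a recent result of Cao, Chen and Tang \cite[Theorem 1.1]{CCT}, and the second identity in \eqref{width} below appears in their Lemma 2.3. They compare each half-orbit with a family of reference systems. We subtract the equations of the two halves instead, which takes a few lines and also covers homoclinic loops. The concavity comes from combining an identity of Rychkov's type (\cite{Ry}, \cite[Chapter 4]{ZDHD}) with Massera's comparison along rays \cite{Mas}. Monotonicity in $\theta$, and a variant of our first Lyapunov function, are already used in \cite{CDF}.

Section \ref{model} recalls the model. Section \ref{main} states the phase diagram, together with the theorem of \cite{CDF} on excitability by noise, which also admits a shorter proof. The proofs are in Section \ref{proofs}.

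\section{The model}\label{model}

Let $\alpha>0$, $\theta\ge0$ and $\sigma\ge 0$. The particle system of \cite{CDF} is
\[
dx_i=(x_i-x_i^3-\mu)\,dt+\sigma\,dw_i\quad(1\le i\le N),\qquad
d\mu=-\alpha\mu\,dt-\theta\,d\Big(\frac1N\sum_{i=1}^N x_i\Big),
\]
where the $w_i$ are independent Brownian motions. For $\sigma=0$ and a deterministic initial condition, its macroscopic limit is the planar system
\begin{equation}\label{det}
\dot x=x-x^3-\mu,\qquad \dot\mu=-(\alpha-\theta)\mu+\theta(x^3-x).
\end{equation}
The second equation reads $\dot\mu=-\alpha\mu-\theta\dot x$. Hence, in the global coordinates $x$ and $v=x-x^3-\mu$, the system becomes
\begin{equation}\label{lien}
\dot x=v,\qquad \dot v=-f(x)v-g(x),
\end{equation}
where
\[
f(x)=3x^2-c,\qquad g(x)=\alpha(x^3-x),\qquad c=1+\theta-\alpha .
\]
In both sets of coordinates the flow commutes with reflection through the origin, and the equilibria are $O=(0,0)$ and $\pm Q=(\pm1,0)$. The origin is a saddle, and $W$ denotes its stable manifold. We call a periodic orbit \emph{small} if it surrounds only one equilibrium, and \emph{large} if it surrounds all three.

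\section{Main results}\label{main}

\subsection{The noiseless dynamics}

\begin{theorem}\label{th:main}
For every $\alpha>0$ there are $\theta_0,\theta_1$, with $\alpha<\theta_0<\theta_1<\alpha+2$, such that \eqref{det} behaves as follows.
\begin{itemize}
\item[\rm(a)] If $0\le\theta<\theta_0$, there is no periodic orbit. The set $W$ is a simple curve going to infinity at both ends, and the two components of its complement are the basins of $Q$ and $-Q$.
\item[\rm(a$'$)] If $\theta=\theta_0$, there is exactly one periodic orbit, which is large and semistable. If $\theta_0<\theta<\theta_1$, there are exactly two, both large; the inner one repels and the outer one attracts. In both cases $W$ is bounded and spirals, in backward time, onto the innermost cycle. The interior of that cycle is the union of $W$ and the basins of $\pm Q$.
\item[\rm(b)] If $\theta=\theta_1$, then $W$ is a figure eight, made of two symmetric homoclinic loops around $Q$ and $-Q$. There is exactly one periodic orbit, which is large and attracting.
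\item[\rm(c)] If $\theta_1<\theta<\alpha+2$, there are exactly three periodic orbits: two small repelling ones, around $Q$ and $-Q$, and a large attracting one. The branches of $W$ spiral onto the small cycles in backward time. The interiors of the small cycles are the basins of $\pm Q$, and every point exterior to both and not on $W$ is attracted by the large cycle.
\item[\rm(d)] As $\theta\uparrow\alpha+2$, the small cycles shrink to $\pm Q$ in a Hopf bifurcation. If $\theta\ge\alpha+2$, the points $\pm Q$ are unstable and there is exactly one periodic orbit. Its basin is $\R^2\setminus(\{\pm Q\}\cup W)$.
\end{itemize}
All these periodic orbits are hyperbolic, except the one at $\theta=\theta_0$.
\end{theorem}

\begin{remark}
In \cite{CDF} the conclusion of (a) about $W$ is asserted for all $\theta<\theta_1$. Since $\theta_1$ is determined by (b), part (a$'$) shows that this fails for every $\alpha>0$. The argument in \cite{CDF} deduces from the boundedness of orbits that the figure eight attracts from outside. In fact it repels, because the divergence at the saddle is $c>0$.
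\end{remark}

\subsection{Excitability by noise}

For small $\sigma>0$, the Gaussian approximation of \cite{CDF} has mean $m$ and variance $\sigma^2V$, where
\begin{equation}\label{gauss}
\dot m=m-m^3-\nu-3\sigma^2mV,\quad
\dot\nu=-\alpha\nu-\theta\dot m,\quad
\dot V=1+2(1-3m^2)V-6\sigma^2V^2 .
\end{equation}
With $\kappa=\sqrt{1-3\sigma^2}$, the equilibria corresponding to $\pm Q$ are
\[
s_{1,2}=\Big(\pm\sqrt{\tfrac{1+\kappa}{2}},\;0,\;\tfrac1{2(1+\kappa)}\Big).
\]
The following is Theorem 7 of \cite{CDF}.

\begin{theorem}\label{th:noise}
Let $\alpha<10$ and let $\alpha+2-\theta$ be positive and sufficiently small. There is $\sigma_c>0$ such that $s_1$ and $s_2$ are linearly stable for $\sigma<\sigma_c$, and linearly unstable for $\sigma$ slightly larger than $\sigma_c$.
\end{theorem}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{th:main}}

Here is the plan. We follow orbits across the half-plane $x>0$ and measure, by a function $D$, how far they are from closing up symmetrically. Lemma \ref{small} then controls the small cycles and the separatrices, and Lemma \ref{large} controls the large cycles. The basins follow from the Poincar\'e--Bendixson theorem.

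We work with \eqref{lien}, whose divergence is $-f$. Besides the stable manifold theorem, we use three textbook facts \cite{Per}.
\begin{itemize}
\item \emph{Poincar\'e--Bendixson.} The limit set of a bounded half-orbit is an equilibrium, a periodic orbit, or a union of equilibria and orbits connecting them.
\item \emph{Liouville's formula.} A periodic orbit has multiplier $\exp(-\oint f\,dt)$. A transition map $(0,w)\mapsto(0,-P(w))$ satisfies $PP'=w\exp(-\int f\,dt)$, the integral being taken along the connecting arc.
\item Hyperbolic periodic orbits persist under small changes of $\theta$.
\end{itemize}

\paragraph{Local analysis and Lyapunov functions}
The linearization at $\pm Q$ has determinant $2\alpha$ and trace $\theta-\alpha-2$. So $\pm Q$ are sinks for $\theta<\alpha+2$ and sources for $\theta>\alpha+2$. At $\theta=\alpha+2$ the eigenvalues cross the imaginary axis transversally at $\pm i\sqrt{2\alpha}$, and nearby orbits rotate around $\pm Q$. In no case can these points lie in a limit set of the third kind. Such a limit set therefore requires an orbit homoclinic to $O$.

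Put $z=\theta x+\mu$ and $L=x^2+z^2$. Then
\begin{equation}\label{L}
\dot L=-2x^4+2(1+\theta)x^2+2(\alpha\theta-1)xz-2\alpha z^2\le K-\alpha L,
\end{equation}
with a constant $K$ that is locally bounded in $\theta$. In particular, forward orbits are bounded. Next, $E=\frac12\mu^2+\alpha(\frac14x^4-\frac12x^2)$ satisfies
\begin{equation}\label{E}
\dot E=-(\alpha-\theta)\Big(\mu+\frac{x^3-x}2\Big)^2-\frac{3\alpha+\theta}{4}\,(x^3-x)^2 .
\end{equation}
For $0\le\theta\le\alpha$, the function $E$ thus decreases strictly along nonconstant orbits, and there is no periodic or homoclinic orbit. Until the description of the phases we assume $\theta\ge\alpha$, that is, $c\ge1$. Then
\[
F(x):=\int_0^xf=x^3-cx<0\quad\text{and}\quad g(x)<0\qquad\text{for }0<x<1 .
\]

\paragraph{The displacement function}
Away from $v=0$, orbits are graphs $v=\pm u_\pm(x)$, with $u_\pm>0$ and
\begin{equation}\label{graph}
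u_\pm'=\mp f-\frac g{u_\pm}.
\end{equation}
If $u,\tilde u$ solve \eqref{graph} with the same sign and with parameters $\theta,\tilde\theta$, then
\begin{equation}\label{diff}
(u-\tilde u)'=\pm(\theta-\tilde\theta)+\frac{g}{u\tilde u}\,(u-\tilde u).
\end{equation}
For $w>0$, let $u_\pm(x;w)$ be the solutions with value $w$ at $x=0$. For $w=0$, let them describe the \emph{unstable branch} ($+$) and the \emph{stable branch} ($-$) of $O$ on the side $x>0$. Since $g<0$ on $(0,1)$, these solutions stay positive and bounded there, and $u_\pm\pm F$ is increasing, hence positive. We may therefore define
\[
A(w)=u_+(1;w)>0,\qquad B(w)=u_-(1;w)\ge0 .
\]
If $B(w)=0$, the arc emanates from $Q$ without rotating, which forces $\theta>\alpha+2$. By \eqref{diff} we have $|u-\tilde u|\le|w-\tilde w|+|\theta-\tilde\theta|$ on $[0,1]$, so $A$ and $B$ are continuous in $(w,\theta)$. By the same equation, $A$ increases in $w$ and in $\theta$, while $B$ increases in $w$ and decreases in $\theta$. These monotonicities are strict wherever the functions are positive.

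The orbit through $(1,y)$, with $y>0$, crosses $v=0$ at some $x>1$ and then moves left. Either it reaches a point $(1,-C(y))$ with $C(y)>0$, or it tends to $Q$ without rotating. In the latter case $\theta<\alpha+2$, and we set $C(y)=0$. The function $C$ is continuous in $(y,\theta)$: by transversality where $C>0$, and because $Q$ is a sink where $C=0$. Applying \eqref{diff} to the upper arcs, and then leftwards to the lower arcs, shows that $C$ is nondecreasing in $y$ and $\theta$. It is strictly increasing in $y$ where positive. Define
\[
D(w,\theta)=C(A(w))-B(w),\qquad w\ge0 .
\]
Then \emph{$D$ is continuous, and strictly increasing in $\theta\in[\alpha,\alpha+2]$}. Moreover,
\begin{equation}\label{start}
D(w,\alpha)<0\qquad\text{for all }w\ge0 .
\end{equation}
Indeed, on each of the lines $x=0$ and $x=1$ the function $E$ equals $v^2/2$ plus a constant. For $\theta=\alpha$, in the coordinates $(x,v)$, \eqref{E} gives
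\[
E(1,-C(A(w)))<E(0,w)=E(0,-w)<E(1,-B(w)).
\]

Now follow the orbit through $(0,w)$, or the unstable branch if $w=0$. The numbers $C(A(w))$ and $B(0)$ cannot both vanish, and there are three cases.
\begin{itemize}
\item[(i)] $C(A(w))=B(0)$. The orbit lies in $W$.
\item[(ii)] $C(A(w))<B(0)$. The orbit stays in $x>0$ and does not tend to $O$. This is clear if $C(A(w))=0$. Otherwise, consider the Jordan curve formed by the segment from $O$ to $(0,w)$, the orbit up to $(1,-C(A(w)))$, the segment from there to $(1,-B(0))$, and the stable branch. The flow crosses both segments inwards, so the orbit is trapped in the interior.
\item[(iii)] $C(A(w))>B(0)$. The orbit passes below the stable branch and reaches a point $(0,-P(w))$, where $P(w)>0$ and $B(P(w))=C(A(w))$. If $w=0$, then the stable branch, followed backwards, stays in a bounded part of $x>0$ and does not tend to $O$. This is clear if $B(0)=0$. Otherwise the interior of the same Jordan curve is backward invariant and traps it.
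\end{itemize}
In particular, homoclinic orbits exist exactly when $D(0,\theta)=0$. They then form two symmetric loops around $\pm Q$.

\paragraph{Small cycles}
\begin{lemma}\label{small}
Let $\gamma\subset\{x>0\}$ be a periodic or homoclinic orbit. Then $\theta<\alpha+2$. If $\gamma$ is periodic, then $\oint_\gamma f\,dt<0$, so $\gamma$ is hyperbolic and repelling.
\end{lemma}

\begin{proof}
The orbit consists of two graphs $v=\pm u_\pm(x)$ over an interval $(a,b)$, with $0\le a<1<b$. Put
\[
\ell=u_++u_-,\qquad r=\log(u_+/u_-),\qquad \lambda=f/g .
\]
From \eqref{graph} and the identity $1/u_--1/u_+=2\sinh r/\ell$ we get, for $x\neq1$,
\begin{equation}\label{width}
\ell'=-g\Big(\frac1{u_+}+\frac1{u_-}\Big),\qquad
\frac{dr}{d\ell}=\lambda-\frac{2\sinh r}{\ell}.
\end{equation}
Thus the width $\ell$ rises from $0$ to $\ell_*=\ell(1)$ on $(a,1)$, and falls back to $0$ on $(1,b)$. Let $x_1(\ell)<1<x_2(\ell)$ be the two points of width $\ell$, and set
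\[
r_i=r(x_i),\qquad \rho=r_2-r_1,\qquad \xi=\lambda(x_2)-\lambda(x_1).
\]
Subtracting the equations for $r_2$ and $r_1$ gives
\[
\frac{d\rho}{d\ell}+k\rho=\xi,\qquad
k=\frac2\ell\int_0^1\cosh(r_1+s\rho)\,ds\ge\frac2\ell .
\]
The integrating factor $\varphi(\ell)=\exp(-\int_\ell^{\ell_*}k)$ is strictly increasing, and $\varphi(0+)=0$. Clearly $\rho(\ell_*)=0$. Also $\rho$ is bounded, since $u_+/u_-$ tends to $1$ at a turning point and to the ratio of the moduli of the eigenvalues at $O$. Hence
\begin{equation}\label{balance}
\int_0^{\ell_*}\xi\varphi\,d\ell=0 .
\end{equation}
Now write
\[
\alpha\lambda(x)=\frac cx+(3-c)\,\frac{x}{x^2-1}.
\]
If $c\ge3$, then $\alpha\lambda(x_2)\le c/x_2<c/x_1\le\alpha\lambda(x_1)$. This gives $\xi<0$, contradicting \eqref{balance}. So $c<3$, that is, $\theta<\alpha+2$.

It follows that $\lambda$ is strictly decreasing on $(0,1)$ and on $(1,\infty)$. Therefore $\xi$ is strictly increasing in $\ell$, and by \eqref{balance} it changes sign at some $\ell_0$. If $\gamma$ is periodic, \eqref{width} and \eqref{balance} yield
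\[
\oint_\gamma f\,dt=-\int_a^b\lambda\,\ell'\,dx=\int_0^{\ell_*}\xi\,d\ell
=\int_0^{\ell_*}\xi\,\Big(1-\frac{\varphi}{\varphi(\ell_0)}\Big)\,d\ell<0 .\qedhere
\]
\end{proof}

Consequently there is at most one periodic orbit in $x>0$. Two of them would bound an annulus without equilibria, and an orbit leaving the inner one would accumulate on a repelling cycle.

\paragraph{Separatrix formation}
Let $\theta>\alpha+2$. Then $Q$ is a source and there is no cycle in $x>0$. If $D(0,\theta)<0$, the unstable branch, trapped by (ii), would have no possible limit set. So $D(0,\theta)\ge0$ for $\theta>\alpha+2$, and by continuity for $\theta=\alpha+2$. Lemma \ref{small} excludes equality. Together with \eqref{start} and monotonicity, this gives $\theta_1\in(\alpha,\alpha+2)$ such that
\[
D(0,\theta)\ \text{ has the sign of }\ \theta-\theta_1 .
\]

\emph{A periodic orbit in $x>0$ exists exactly when $\theta_1<\theta<\alpha+2$.} In that range the stable branch is trapped in backward time by (iii). It cannot come from the sink $Q$, so it spirals onto such an orbit. For $\theta<\theta_1$, such an orbit would separate $Q$ from the trapped unstable branch, which would then accumulate on a repelling cycle; this is impossible. For $\theta=\theta_1$, such an orbit would be hyperbolic and would persist for some $\theta<\theta_1$. Finally, $\theta\ge\alpha+2$ is excluded by Lemma \ref{small}.

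\paragraph{Large cycles}
Let $J$ be the set of $w>0$ for which case (iii) occurs. It is empty or a half-line $(w_*,\infty)$. By the monotonicity of $B$, the number $D(w,\theta)$ has the sign of $P(w)-w$ for $w\in J$, and it is negative for all other $w>0$.

By symmetry, the successive values of $|v|$ at which an orbit crosses $x=0$ are iterates of the increasing map $P$. So the periodic orbits that meet $x=0$ correspond to the fixed points of $P$, and they are large. Since $L=v^2$ on $x=0$, \eqref{L} gives
\begin{equation}\label{far}
D(w,\theta)<0\qquad\text{whenever }w^2>K/\alpha .
\end{equation}

\begin{lemma}\label{large}
The map $p$ defined by $p(w^2)=P(w)^2$, for $w\in J$, is strictly concave.
\end{lemma}

\begin{proof}
By Liouville's formula, $p'(w^2)=\exp(-I(w))$, where $I(w)=\int f\,dt$ along the arc from $(0,w)$ to $(0,-P(w))$. The line $x=1$ cuts this arc into three pieces, and each piece moves outwards as $w$ increases. We show that each contribution to $I$ increases strictly.

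\emph{The two pieces in $0<x<1$.} For $u=u_\pm$, equation \eqref{graph} gives
\[
\frac{d}{dx}\Big[\pm\log\frac{u\pm F}{u}\Big]=\frac fu+\frac{gF}{u^2(u\pm F)} .
\]
Hence the contribution is
\[
\int_0^1\frac fu\,dx=\pm\log\Big(1\pm\frac{F(1)}{u(1)}\Big)-\int_0^1\frac{gF}{u^2(u\pm F)}\,dx .
\]
Here $F(1)\le0$, while $gF>0$ and $u\pm F>0$ on $(0,1)$. So the first term on the right is nondecreasing in $u$, and the second is strictly increasing.

\emph{The piece in $x>1$.} Use the slope $\tau=v/(x-1)$ of the ray from $Q$, and put
\[
N=\tau^2+\alpha x(x+1),\qquad h(x,\tau)=\frac{f(x)}{N}.
\]
Then
\[
\dot\tau=-N(1+\tau h),\qquad
\partial_xh=\frac{6x\tau^2+\alpha(3x^2+2cx+c)}{N^2}>0 .
\]
At the beginning of the piece $\tau\to+\infty$ and $1+\tau h\to1$. At a first zero of $1+\tau h$ we would have $\dot\tau=0$ and $\tau\neq0$, so that
\[
\frac{d}{dt}(1+\tau h)=\tau^2(x-1)\,\partial_xh>0,
\]
which is impossible. Thus $1+\tau h>0$ throughout, and $\tau$ decreases from $+\infty$ to $-\infty$. The contribution is therefore
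\[
\int_{-\infty}^{\infty}\frac{h}{1+\tau h}\,d\tau .
\]
For fixed $\tau$, the integrand increases with $h$, the value $h$ increases with $x$, and $x$ increases with $w$.
\end{proof}

So $p(s)-s$ is strictly concave, and by \eqref{far} it is negative for large $s$. To count its zeros we only need its behavior at the left end of its domain.
\begin{itemize}
\item If $\theta>\theta_1$, then $J=(0,\infty)$ and $p(0+)>0$. There is exactly one zero, and $p'<1$ there.
\item If $\theta=\theta_1$, then again $J=(0,\infty)$. As $w\downarrow0$ the arc follows the homoclinic loop. It spends a diverging time near $O$, where $f$ is close to $-c<0$, and a bounded time elsewhere. Hence $p'(0+)=+\infty$, and $p(s)>s$ for small $s>0$. Again there is exactly one zero, with $p'<1$.
\item If $\theta<\theta_1$ and $J\neq\emptyset$, then $w_*>0$ and $D(w_*,\theta)<0$. So $p(s)-s$ is negative near both ends of its domain. According as its maximum is negative, zero or positive, it has no zero, one zero with no change of sign, or two zeros. In the last case $p'>1$ at the first zero and $p'<1$ at the second.
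\end{itemize}
Choose $\bar w$ with $\bar w^2>K/\alpha$ for all $\theta\in[\alpha,\theta_1]$, and let $M(\theta)=\max_{0\le w\le\bar w}D(w,\theta)$. This function is continuous and strictly increasing on $[\alpha,\theta_1]$. We have $M(\alpha)<0$ by \eqref{start}, and $M(\theta_1)>0$ by the second item. Let $\theta_0\in(\alpha,\theta_1)$ be its zero. There is then no large cycle for $\theta<\theta_0$, one semistable large cycle for $\theta=\theta_0$, and two large cycles for $\theta_0<\theta<\theta_1$. This proves all the assertions on the number and stability of periodic orbits.

\paragraph{Description of the phases}
It remains to describe $W$ and the basins. Recall that for $\theta\ne\theta_1$ the limit set of a bounded half-orbit is an equilibrium or a periodic orbit.
\begin{itemize}
\item[(a)] Every forward orbit converges to an equilibrium. A branch of $W$ cannot be bounded in backward time, since $\pm Q$ are sinks and there is no homoclinic orbit. By \eqref{L}, it then tends to infinity. So $\R^2\setminus W$ has two components. It is also the disjoint union of the two open, nonempty basins, which must be these components.

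\item[(a$'$)] The innermost cycle surrounds $O$, hence $W$, and it repels on its inner side. So every forward orbit inside it converges to an equilibrium. The cycle itself is the only possible backward limit set for the branches of $W$.

\item[(b)] This is case (i) with $w=0$, together with its mirror image.

\item[(c)] We have seen that $W$ spirals onto the small cycles. Since they repel, every orbit inside one of them converges to the enclosed sink. For an orbit exterior to both and not in $W$, the only possible limit set is the large cycle.

\item[(d)] For $\theta\ge\alpha+2$ there is no small cycle, so by (iii) the stable branch tends to $Q$ in backward time. For $\theta=\alpha+2$ it does so along a spiral, which makes $Q$ a repelling focus. For $\theta>\alpha+2$, $Q$ is a source. Thus no nonconstant orbit tends to $\pm Q$ in forward time, and every point outside $\{\pm Q\}\cup W$ is attracted by the large cycle.

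Finally, for $\theta=\alpha+2$, one turn of the spiral and a segment of $x=1$ bound an arbitrarily small, backward invariant neighborhood of $Q$. By continuous dependence, such a neighborhood also exists for $\theta$ slightly below $\alpha+2$. Then $Q$ is a sink, so the neighborhood contains a periodic orbit, which must be the small cycle. Hence the small cycles shrink to $\pm Q$ as the eigenvalues reach the imaginary axis. \qed
\end{itemize}

\subsection{Proof of Theorem \ref{th:noise}}

Put $\eta=\alpha+2-\theta$. At $s_1$ and $s_2$ the linearization of \eqref{gauss} is
\[
\delta\dot m=-(1+\kappa)\,\delta m-\delta\nu-3\sigma^2m\,\delta V,\quad
\delta\dot\nu=-\alpha\,\delta\nu-\theta\,\delta\dot m,\quad
\delta\dot V=-12mV\,\delta m-(3+\kappa)\,\delta V .
\]
Since $36\sigma^2m^2V=3(1-\kappa^2)$, its characteristic polynomial is
\[
(X+\alpha)\big[X^2+(4+2\kappa)X+4\kappa(1+\kappa)\big]-\theta X(X+3+\kappa)=X^3+a_2X^2+a_1X+a_0,
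\]
where
\[
a_2=2(1+\kappa)+\eta,\quad
a_1=(\kappa-1)(4\kappa+6)+\alpha(1+\kappa)+\eta(3+\kappa),\quad
a_0=4\alpha\kappa(1+\kappa).
\]
As $a_0,a_2>0$, the Routh--Hurwitz criterion gives linear stability when $H:=a_2a_1-a_0$ is positive, and instability when it is negative. We compute
\[
H(\kappa,0)=2(1-\kappa^2)(\alpha-4\kappa-6),\qquad H(1,\eta)=\eta\,(16+2\alpha+4\eta).
\]
Thus $H(1,0)=0$ and $\partial_\kappa H(1,0)=4(10-\alpha)>0$. Fix $\kappa_0<1$ close to $1$. For small $\eta>0$, the function $H(\cdot,\eta)$ is strictly increasing on $[\kappa_0,1]$, negative at $\kappa_0$ and positive at $1$. If $\kappa_c$ is its zero, the theorem holds with $\sigma_c^2=(1-\kappa_c^2)/3$. \qed

\end{document}
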